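\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\he}{\widehat\eta}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ld}{\underline\delta}
\newcommand{\ud}{\overline\delta}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calT}{\mathcal T}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
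\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Edge boundary problems by freezing coefficients]
{Elliptic edge boundary value problems by freezing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mazzeo and Vertman that an elliptic edge operator with constant
indicial roots has a right or left parametrix once it is supplemented by right- or left-elliptic boundary
conditions. The order, the fibre and the multiplicities of the roots are arbitrary. An integration by parts
shows that the trace map agrees, up to a compact operator, with an operator built from convergent integrals
over the interior. The parametrices are then obtained by freezing coefficients along the edge. No calculus
of pseudodifferential edge, trace or Poisson operators is needed.
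\end{abstract}

\maketitle

\section{Introduction}

An elliptic operator which degenerates at the boundary of a manifold often has an infinite dimensional
nullspace on the weighted spaces where it is solvable. As for the Laplacian on a domain, one then looks for
boundary conditions which make it Fredholm. This paper concerns edge operators. Thus $M$ is a compact manifold
whose boundary fibres over a closed manifold $B$ with fibre $F$, and $L$ is an elliptic polynomial in the vector
fields $x\del_x$, $x\del_y$, $\del_z$, where $x$ defines $\del M$ and $y$, $z$ are variables on $B$ and $F$.

Mazzeo \cite{M} showed that solutions have weak expansions at $x=0$, with leading exponents given by the indicial
roots of $L$. Mazzeo and Vertman \cite{MV} collect the leading coefficients between two weights $\ld<\ud$ into
a trace $\Tr_Lu$, and consider the problem
\[
Lu=f,\qquad Q(\Tr_Lu)=\phi,
\]
where $Q$ is a pseudodifferential system on $B$. Their main theorem provides a right or left parametrix when the
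symbol of $Q$ is surjective or injective on the traces of the solutions of a model equation. Their argument starts
from the structure of the generalized inverse of $L$ found in \cite{M}. It introduces trace and Poisson kernels on
blown up double spaces and composes them by means of triple spaces and the pushforward theorem.

Two further treatments are close to this one. Usula \cite{U} observes that some of the composition and mapping
results required in \cite{MV} are missing there or need correction. He develops a new symbolic calculus which gives
a complete theory when $F$ is a point. Krainer and Mendoza \cite{KM2} treat first order operators, with indicial
roots which may vary, by a compact perturbation which brings the problem into Schulze's edge calculus \cite{Sch}.
Conditions on asymptotic coefficients at an edge were studied earlier by Nazarov and Plamenevskii \cite{NP} and by
Kapanadze, Schulze and Seiler \cite{KSS}.

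Our purpose is to prove the theorem of \cite{MV}, for every fibre and every order, without any such calculus. The
idea is visible for the operator $\Delta=-\del_x^2+\Delta_B$ on a cylinder. If $\chi(x)$ is a cutoff equal to
$1$ near $0$, then
\[
v|_{x=0}=\int_0^\infty x\,\del_x^2(\chi v)\,dx
=\Delta_B\int_0^\infty x\chi v\,dx-\int_0^\infty x\,\Delta(\chi v)\,dx .
\]
If $v$ and $\Delta v$ are in $L^2$, the natural space for the left side is $H^{-1/2}(B)$. The last integral lies
in $L^2(B)$, so it contributes a compact operator. The other term is bounded from the edge Sobolev space $H^2_e$ to
$H^{-1/2}(B)$, whether or not $v$ satisfies an equation. We show that every trace map can be rewritten in this way.
Freezing the coefficients of $L$ can change its maximal domain, but it is a small perturbation on $H^m_e$. So once
the trace has been rewritten, the classical local method applies.

The tools are old. The Mellin recursion in \S\ref{trace} goes back to Kondrat'ev \cite{Ko} and also underlies the
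weak expansions of \cite[\S7]{M}. Trace conditions in integral form are the usual ones in Schulze's theory.
The patching in \S\ref{symbols} is a case of Simonenko's local principle \cite{Si}, which is developed for singular
spaces in \cite{NSS}; we prove the little that is needed. The formula for the parametrix, and the algebra which
computes its error terms, come from \cite[\S7]{MV}. What we add is Proposition~\ref{key}, where the recursion is read
modulo compact operators, and the observation that this reduces the whole theorem to the local principle.
We do not describe the Schwartz kernels of the parametrices, which is a separate aim of \cite{MV} and \cite{U}.

\section{A review of edge operators}\label{review}

This section fixes the notation and lists the results which are used without proof.

\medskip
\noindent{\bf Edge structures.}
Let $b=\dim B\ge1$. (If $b=0$, the boundary data are finite dimensional and the theorem is the classical Fredholm
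theorem for conic operators.) Fix a collar $[0,1]_x\times\del M$, a metric on $B$, smooth densities $dz$ on the fibres
$F_y$, and Hermitian metrics on all bundles. Bundles on the collar are identified with pullbacks from $\del M$.
A \emph{chart} is a coordinate patch in $B$ together with trivializations over it of the fibration and of the bundles.
Let $\chi\in C^\infty_c([0,1))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[0,\frac12]$.

Let $L\in\mathrm{Diff}^m_e(M;E,E')$, $m\ge1$, be elliptic in the edge sense \cite{M}. In a chart we write
\begin{equation}\label{L}
L=\sum_{|\alpha|\le m}D_y^\alpha\,x^{|\alpha|}L_\alpha(x,y;x\del_x),\qquad D_y=-i\del_y,
\end{equation}
where $L_\alpha$ has order at most $m-|\alpha|$ in $x\del_x$ and $\del_z$, and has smooth coefficients.

\medskip
\noindent{\bf Normalizations.}
We write $L^2$ for $L^2(M;x^{-1}dx\,dy\,dz)$, and $H^k_e$ for the space of sections with $k$ edge derivatives in $L^2$.
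The weights $\ld<\ud$ of \cite{MV} refer to the measure $dx\,dy\,dz$. We conjugate $L$ by $x^{\ld-1/2}$, so that
the two weighted spaces become $L^2$ and $x^\delta L^2$, with $\delta=\ud-\ld$. The roots $\zeta_j$ and orders $d_k$ of
\cite{MV} then correspond to our $\gamma_j=-i\zeta_j-\ld+\frac12$ and $d_k-\ld+\frac12$.

\medskip
\noindent{\bf Model operators.}
For $(y,\he)\in S^*B$, the Bessel operator on $\R^+\times F_y$ and the indicial family on $F_y$ are
\[
B(L)=B_{y,\he}(L)=\sum_{|\alpha|\le m}(t\he)^\alpha L_\alpha(0,y;t\del_t),\qquad I_y(s)=L_0(0,y;s).
\]
The indicial roots are the values of $s$ at which $I_y(s)$ is not invertible. Let $\calK^k=\calK^k_y$ be the space
of $w$ such that $t^i(t\del_t)^l\del_z^\beta w\in L^2(t^{-1}dt\,dz)$ for $i+l+|\beta|\le k$. Throughout the paper we
make the hypotheses of \cite{MV}.

\begin{assumption}\label{A1}
The indicial roots in $0\le\Re s\le\delta$ are numbers $\gamma_1,\dots,\gamma_N$ which do not depend on $y$, and
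$0<\Re\gamma_j<\delta$.
\end{assumption}

\begin{assumption}\label{A2}
For every $(y,\he)$, the equation $B(L)w=f$ has a solution in $\calK^0$ for each $f\in\calK^0$, and $B(L)w=0$
has no nonzero solution in $t^\delta\calK^0$.
\end{assumption}

\noindent{\bf Standard facts.}

\smallskip
(F1) The space $C_c^\infty(M^\circ)$ is dense in $H^k_e$, and $xH^{k+1}_e\subset H^k_e$ is compact.
If $u\in L^2$ and $Lu\in H^k_e$, then $u\in H^{k+m}_e$, with the corresponding estimate. The same holds for $B(L)$ and
the spaces $\calK^k$. These two regularity statements are interior elliptic estimates, summed over boxes of unit size for an
edge metric; see \cite{M}. For $B(L)$ one applies them to $e^{iy\cdot\he}w(x,z)$, with the coefficients of $L$ frozen.
In particular $B(L):\calK^m\to\calK^0$ is surjective, and its nullspace $\ker B(L)$ lies in every $\calK^k$.

\smallskip
(F2) The family $I_y(s)^{-1}$ is meromorphic, and in each vertical strip its poles lie in a bounded set independent
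of $y$ \cite{AV}. Since $B$ is compact, there is therefore an $\epsilon_0>0$ such that no root satisfies
$-\epsilon_0<\Re s\le0$. Each $w\in\ker B(L)$ has an asymptotic expansion at $t=0$ in terms
$t^\gamma\sum_pw_{\gamma p}(z)(\log t)^p$, where the sums over $p$ are finite, the coefficients are smooth, and
$0<\Re\gamma\to\infty$; see \cite{Ko}, \cite[Ch.~5]{Me}.

\smallskip
(F3) Let $\calE_{j,y}$ be the space of finite sums $t^{\gamma_j}\sum_pa_p(z)(\log t)^p$ which are annihilated by
$I_y(t\del_t)$. These spaces form a vector bundle $\calE_j\to B$ of finite rank, with local frames whose
coefficients are smooth in $(y,z)$ \cite{KM}. The sum $\calE=\bigoplus\calE_j$ is the \emph{trace bundle}, which is
needed to state the problem.

\smallskip
(F4) On a bundle $V\to B$ put $\Lambda=(1+\nabla^*\nabla)^{1/2}$. Then $\Lambda^s$ is a classical pseudodifferential
operator with principal symbol $|\eta|^s$ \cite{Se}, and we use it to define the norms of $H^\mu(B;V)$.
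If $A\in\Psi^0_\cl(B)$, then $\|A\|_\ess=\sup_{S^*B}\|\sigma(A)\|$ on $L^2(B)$ \cite{KN}.

\smallskip
Here $\|A\|_\ess$ is the distance from $A$ to the compact operators. We write $A\equiv A'$ when $A-A'$ is compact.

\section{Statement of the main theorem and outline of the proof}\label{statement}

The boundary problem is posed on the space
\[
\calH=\{u\in L^2:Lu\in x^\delta L^2\}\subset H^m_e,
\]
with the graph norm. Let $\calN$ be the nullspace of $L$ in $L^2$. By (F1) it lies in every $H^k_e$, and all these
norms are equivalent on it.

We first recall the trace maps. Let $n$ be an upper bound for the rank of $\calE$. For $u\in\calH$, the Mellin transform
$\int_0^\infty x^{-s}\chi u\,dx/x$ extends meromorphically to $\Re s<\delta$ as a distribution on $\del M$, with poles
of order at most $n$. This is proved in Lemma~\ref{recursion}. The term with exponent $\gamma_j$ in the weak
expansion of $u$, written in a variable $t$, is
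\begin{equation}\label{cj}
c_j(u)=-\Res_{s=\gamma_j}\,t^s\int_0^\infty x^{-s}\chi u\,\frac{dx}x=t^{\gamma_j}\sum_{p<n}u_{jp}(y,z)(\log t)^p .
\end{equation}
For $w\in\ker B(L)$, the same formula gives the term $c_j(w)$ of the expansion in (F2).

The operator $\mathfrak n_j=t\del_t-\gamma_j$ is nilpotent on $\calE_{j,y}$, so the elements of that space are also
sums over $p<n$. Fix a projection $\pi_j$ from all such sums onto $\calE_{j,y}$, given by integrating the coefficients
over $F_y$ against kernels smooth in $(y,z)$. The orthogonal projection is one choice. The choice matters only when two roots
differ by an integer, since otherwise $c_j$ already takes values in $\calE_j$. Define
\begin{equation}\label{traces}
\Tr_{B(L)}w=\bigl(\pi_jc_j(w)\bigr)_j,\qquad
\Tr_Lu=\Bigl(\sum_{p<n}\frac{(-\log\Lambda)^p}{p!}\,\pi_j\mathfrak n_j^pc_j(u)\Bigr)_j .
\end{equation}
When there are no logarithms, only $p=0$ occurs, and $\Tr_Lu$ is the list of leading coefficients of $u$. In general,
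\eqref{traces} is the prescription of \cite[\S\S6.2--6.3]{MV}, which is to rescale by $t=x|\eta|$, take the Bessel
trace and multiply by $|\eta|^{\gamma_j}$. Indeed $|\eta|^{\gamma_j}c_j(t/|\eta|)=|\eta|^{-\mathfrak n_j}c_j(t)$, and we have
quantized $|\eta|$ as $\Lambda$.

Put $\calT=\bigoplus_jH^{-\Re\gamma_j}(B;\calE_j)$. The \emph{Calder\'on spaces} are
\[
\calC_{y,\he}=\Tr_{B(L)}\bigl(\ker B_{y,\he}(L)\bigr)\subset\calE_y .
\]
By a \emph{Poisson operator} we mean any bounded map $P_L:\calT\to\calN$ such that $P_L\Tr_L\equiv1$ on $\calN$.
This is the property stated for $P_L$ in \cite[\S3]{MV}, required here only modulo compact operators.

\begin{prop}\label{ingredients}
The operator $L:H^m_e\to L^2$ has closed range of finite codimension. The map $\Tr_L:\calH\to\calT$ is bounded.
The spaces $\calC_{y,\he}$ form a smooth bundle $\calC$ over $S^*B$. Poisson operators exist.
\end{prop}

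Let $P_1$ be the orthogonal projection of $L^2$ onto $\calN$. Let $P_2$ be the projection along the range of $L$ onto a
finite dimensional complement, which we choose inside $C_c^\infty(M^\circ)$. There is a generalized inverse
$G:L^2\to H^m_e$ with
\[
GL=1-P_1,\qquad LG=1-P_2 .
\]
Our choice of complement affects $G$ only by an operator of finite rank. It ensures that $G:x^\delta L^2\to\calH$ is
bounded even when $P_2\ne0$.

\begin{defn}
Let $W=\bigoplus_kW_k$ be a vector bundle over $B$, and let $d_k\in\R$. A \emph{boundary condition} is a matrix $Q$ of
operators $Q_{kj}\in\Psi_\cl^{d_k-\gamma_j}(B;\calE_j,W_k)$. It is \emph{right-elliptic}, \emph{left-elliptic} or
\emph{elliptic} if $\sigma(Q):\calC_{y,\he}\to W_y$ is respectively surjective, injective or bijective at every point
of $S^*B$.
\end{defn}

In each case there are smooth right, left or two-sided inverses $W_y\to\calC_{y,\he}$ of $\sigma(Q)|_\calC$. Let $K$
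be any matrix of operators $K_{jk}\in\Psi_\cl^{\gamma_j-d_k}(B;W_k,\calE_j)$ whose principal symbol on $S^*B$ is such
an inverse.

\begin{thm}[Mazzeo and Vertman]\label{main}
Let $P_L$ be any Poisson operator, and consider
\begin{gather*}
(L,Q\Tr_L):\calH\longrightarrow x^\delta L^2\oplus\bigoplus_kH^{-d_k}(B;W_k),\\
\calG(f,\phi)=Gf+P_LK(\phi-Q\Tr_LGf).
\end{gather*}
\begin{enumerate}
\item If $Q$ is right-elliptic, then $(L,Q\Tr_L)\,\calG\equiv1$. Hence $(L,Q\Tr_L)$ has closed range of finite codimension.
\item If $Q$ is left-elliptic, then $\calG\,(L,Q\Tr_L)\equiv1$. Hence $(L,Q\Tr_L)$ has closed range and finite
dimensional nullspace.
\end{enumerate}
\end{thm}

\begin{remark}
Only the real parts of the orders of the $Q_{kj}$ are displayed in \cite{MV}. To work with classical operators of
real order when the roots are complex, one composes the $j$th component of the trace with the unitary operator
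$\Lambda^{-i\Im\gamma_j}$; this gives an equivalent statement. Also, the trace map of \cite{MV} depends on choices.
Theorem~\ref{main} is unaffected by a compact change in $\Tr_L$, so the choice of quantization is immaterial; see
Remark~\ref{quant}.
\end{remark}

The proof has two parts. In \S\ref{symbols} we say what it means for an operator to have a Bessel symbol, and show
that a factorization of symbols gives an approximate factorization of operators. In \S\ref{trace} we show that $\Tr_L$
agrees, modulo a compact operator, with an operator which has a Bessel symbol. Four applications of the factorization then
give Proposition~\ref{ingredients} and, in \S\ref{fredholm}, Theorem~\ref{main}.

\section{Interior and trace operators with a Bessel symbol}\label{symbols}

\subsection{Bessel symbols}
The letters $\calX,\calY$ denote finite direct sums of spaces of the forms $H^k_e(M;E)$ and $L^2(B;V)$. The fibre $\calX_y$
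is the corresponding sum of the spaces $\calK^k_y$ and $V_y$. A \emph{symbol} is a family of bounded operators
$a(y,\he):\calX_y\to\calY_y$ which is norm continuous in $\he$ for each $y$. A \emph{cutoff} is a real smooth function on $M$
which near $\del M$ depends only on $y$. Cutoffs act on $\calX$, using their boundary values on the summands over $B$.

For each $y_0\in B$ fix a chart centred at $y_0$, with coordinates orthonormal at that point. Let $\calX^0$ be the space
obtained from $\calX$ on replacing $M$ by $\R^+\times\R^b\times F$ and $B$ by $\R^b$. The Fourier transform in $y$,
followed by the substitution $x=t/|\eta|$, preserves the measure $dx/x$ and turns $x\del_x$ and $xD_y$ into $t\del_t$ and
$t\he$. It is therefore an isomorphism $U:\calX^0\to L^2(\R^b_\eta;\calX_{y_0})$. A symbol $a$ defines the bounded
model operator
\[
a^0=U^{-1}a(y_0,\eta/|\eta|)\,U:\calX^0\to\calY^0,
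\]
and $(aa')^0=a^0a'^0$. For small $\rho>0$ put $\theta_\rho=\chi(x/\rho)\chi(|y|/\rho)$. The edge derivatives of these
cutoffs are bounded independently of $\rho$, so they are uniformly bounded on $\calX$ and on $\calX^0$. We identify the
elements of these two spaces which are supported in the chart.

\begin{defn}\label{hassymbol}
A bounded operator $A:\calX\to\calY$ \emph{has Bessel symbol} $a$ if it commutes with all cutoffs modulo compact
operators and, for each $y_0\in B$,
\[
[a^0,\theta_\rho]\equiv0\ \text{ for small }\rho,\qquad\lim_{\rho\to0}\|\theta_\rho(A-a^0)\theta_\rho\|_\ess=0 .
\]
\end{defn}

This property is preserved under sums, block matrices, and norm limits of the pair $(A,a)$ which are uniform in $\he$.
It is also preserved under products, since
\[
\theta_\rho AA'\theta_\rho\equiv\theta_\rho(\theta_{2\rho}A\theta_{2\rho})(\theta_{2\rho}A'\theta_{2\rho})\theta_\rho,
\]
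and the same holds for the model operators.

\subsection{Integral trace operators}
For $h\in C_c^\infty([0,1)\times\del M;\mathrm{Hom}(E,V))$, where $V$ is a bundle over $B$, put
\[
J_s(h)u=\int_0^\infty\!\!\int_{F_y}x^{-s}h\,u\,dz\,\frac{dx}x,\qquad
j_s(h)w=\int_0^\infty\!\!\int_{F_y}t^{-s}h(0,y,z)\,w\,dz\,\frac{dt}t .
\]
For $\Re s<0$, the operator $J_s(h):L^2\to L^2(B;V)$ is bounded and holomorphic in $s$.

\begin{lemma}\label{bound}
If $\mu=-\Re s\in(0,m)$, then $J_s(h):H^m_e\to H^\mu(B;V)$ and $j_s(h):\calK^m\to V_y$ have norms at most
\[
C\Bigl(\frac1\mu+\frac1{m-\mu}\Bigr)^{1/2}\max_{|\alpha|\le m}\sup|(xD_y)^\alpha h| .
\]
\end{lemma}

\begin{proof}
We may assume that $h$ is supported in a chart. Let $v(x,\eta)$ be the Fourier transform of $\int hu\,dz$. Since $x\le1$
on the support, the $L^2$ norm of $(1+x\langle\eta\rangle)^mv$ is bounded by the maximum above times $C\|u\|_{H^m_e}$.
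By the Cauchy--Schwarz inequality and the substitution $t=x\langle\eta\rangle$,
\begin{equation}\label{CS}
\langle\eta\rangle^{2\mu}\Bigl|\int_0^\infty x^{-s}v\,\frac{dx}x\Bigr|^2\le
\int_0^\infty\frac{t^{2\mu}}{(1+t)^{2m}}\frac{dt}t\ \int_0^\infty(1+x\langle\eta\rangle)^{2m}|v|^2\frac{dx}x .
\end{equation}
The first factor is at most $\frac1{2\mu}+\frac1{2(m-\mu)}$. Now integrate in $\eta$. For $j_s(h)$, use the same
inequality with $1$ in place of $\langle\eta\rangle$.
\end{proof}

\begin{prop}\label{examples}
The following operators have Bessel symbols:
\begin{enumerate}
\item $L:H^m_e\to L^2$, with symbol $B(L)$;
\item any $A\in\Psi^0_\cl(B;V,V')$, with symbol $\sigma(A)$;
\item $\Lambda^{-s}J_s(h):H^m_e\to L^2(B;V)$ for $-m<\Re s<0$, with symbol $j_s(h)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The model operator is \eqref{L} with the coefficients frozen at $x=0$, $y=y_0$. Its difference from $L$ has
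coefficients of size $O(\rho)$ on the support of $\theta_\rho$. The commutators in Definition~\ref{hassymbol} are compactly
supported elements of $x\,\mathrm{Diff}_e^{m-1}$, so they are compact by (F1).

(2) More generally, let $A$ be classical of order $\nu$ with $\mu=\Re\nu\ge0$. Put $q(\eta)=\sigma(A)(y_0,\eta)$, and let
$\psi(y)$ be smooth with compact support in the chart. Then, as operators from $H^\mu$ to $L^2$,
\begin{equation}\label{freeze}
[q(D),\psi]\equiv0,\qquad\|\theta_\rho(A-q(D))\psi\|_\ess\to0 .
\end{equation}
To see this, write $q$ as a bounded compactly supported function plus a smooth symbol. The first part gives a Hilbert--Schmidt
operator when multiplied by $\psi$ on either side. For the second part, the commutator has order $\mu-1$ and a symbol
which decreases rapidly in $y$, so it is compact. The limit follows from (F4), applied to
$\theta_\rho(A-q(D))\psi\Lambda^{-\nu}$. The commutator of $A$ with a cutoff also has order $\mu-1$. Taking $\nu=0$ proves (2).

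(3) Let $\mu=-\Re s$. If $\varphi$ is a cutoff, then $J_s(h)\varphi-\varphi J_s(h)=J_s((\varphi-\varphi|_{x=0})h)$. The
integrand here vanishes near $x=0$, so this operator maps $H^m_e$ to $H^m(B)$ and is compact into $H^\mu(B)$. Hence
$\Lambda^{-s}J_s(h)$ commutes with $\varphi$ modulo compact operators.

Put $a=j_s(h)$ and $h^0=\chi(x)h(0,y_0,z)$. The substitution $t=x|\eta|$ gives
\[
a^0=|D|^{-s}J_s(h^0)+a^0(1-\chi).
\]
The first term commutes with $\theta_\rho$ modulo compact operators, by the preceding argument and \eqref{freeze}.
The second vanishes when multiplied on the right by $\theta_\rho$. It involves only $t\ge|\eta|/2$, and the first integral
on the right of \eqref{CS}, taken over this range, is $O(\langle\eta\rangle^{2\mu-2m})$. So this term is bounded into $H^{m-\mu}(\R^b)$, and
becomes compact when multiplied on the left by $\theta_\rho$. Thus $[a^0,\theta_\rho]\equiv0$.

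Finally, if $\psi=1$ near $y_0$ and $\rho$ is small, then
\[
\theta_\rho(\Lambda^{-s}J_s(h)-a^0)\theta_\rho
=\theta_\rho\Lambda^{-s}J_s(\theta_\rho(h-h^0))+\theta_\rho(\Lambda^{-s}-|D|^{-s})\psi\,J_s(\theta_\rho h^0).
\]
By Lemma~\ref{bound}, the first term has norm $O(\rho)$ and $J_s(\theta_\rho h^0)$ is uniformly bounded into $H^\mu$.
The essential norm of the second term therefore tends to zero by \eqref{freeze}.
\end{proof}

\subsection{Factorization}

\begin{prop}\label{patch}
Let $A$ and $C$ have Bessel symbols $a$ and $c$, and let $\epsilon>0$. If $c=ra$ for some symbol $r$, then there are
a bounded operator $R$ and a cutoff $\omega$, equal to $1$ near $\del M$, such that
\[
\|RA-\omega C\|_\ess\le\epsilon .
\]
If instead $c=ar$, the same holds with $AR$ in place of $RA$.
\end{prop}

\begin{proof}
Suppose that $c=ra$. Fix $y_0$, write $\theta=\theta_\rho$, and put
\[
R_0=\theta r^0\theta,\qquad X_0=\theta r^0\,\theta(A-a^0)\theta-\theta(C-c^0)\theta .
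\]
Choose $\rho$ so small that $\|X_0\|_\ess\le\epsilon$. If $\varphi$ is a cutoff with $\theta\varphi=\varphi$, then
$r^0\theta a^0\varphi\equiv r^0a^0\varphi=c^0\varphi$, and hence
\[
\varphi(R_0A-C)\varphi\equiv\varphi X_0\varphi .
\]
The interiors of finitely many of the sets $\{\theta=1\}$ cover $\del M$. Let $R_i$ and $X_i$ be the corresponding operators.
Choose cutoffs $\varphi_i$ supported in these sets, such that $\omega=\sum\varphi_i^2$ is at most $1$ and equals $1$ near
$\del M$. Then $R=\sum\varphi_iR_i\varphi_i$ satisfies
\[
RA-\omega C\equiv\sum\varphi_iX_i\varphi_i=\Phi'\,\mathrm{diag}(X_i)\,\Phi,
\]
where $\Phi u=(\varphi_iu)_i$ and $\Phi'(v_i)_i=\sum\varphi_iv_i$. On $L^2$ spaces, $\Phi$ and $\Phi'$ have norm at most $1$.
The space $H^k_e$ is embedded isometrically in a sum of $L^2$ spaces by a finite column of edge operators, which commutes with
cutoffs modulo compact operators. So $\Phi$ and $\Phi'$ have essential norm at most $1$ there too, and the estimate follows.

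If $c=ar$, use the same $R_0$, together with $X_0=\theta(A-a^0)\theta\,r^0\theta-\theta(C-c^0)\theta$.
\end{proof}

The first application recovers the essential surjectivity of $L$ proved in \cite{M}.

\begin{cor}\label{surj}
The operator $L:H^m_e\to L^2$ has closed range of finite codimension.
\end{cor}

\begin{proof}
The symbol $B(L)$ has the right inverse $B(L)^+=B(L)^*(B(L)B(L)^*)^{-1}$, where $*$ is the Hilbert space adjoint.
Proposition~\ref{patch}, with $C=1$, gives $\|LR-\omega\|_\ess\le\frac12$. If $S$ is a properly supported parametrix for $L$
on $M^\circ$, then $LS(1-\omega)\equiv1-\omega$. Hence $L(R+S(1-\omega))$ is invertible modulo compact operators.
\end{proof}

\section{The trace map and the Poisson operators of $L$}\label{trace}

\subsection{The Mellin recursion}
Let $h$ be supported in a chart. Define
\[
g=g(s)=\chi(x)\,(I_y(s)^t)^{-1}h|_{x=0},
\]
where the transpose is taken with respect to $dz$. This is meromorphic in $-\epsilon_0<\Re s<\delta$, with values in
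smooth sections. Its pole at $\gamma_j$ has order at most the rank of $\calE_j$. Indeed, for smooth $v$ the residue of
$t^sI_y(s)^{-1}v$ at $\gamma_j$ belongs to $\calE_{j,y}$, where $\mathfrak n_j$ is nilpotent. Let
\[
\Omega=\{\Re s<\delta\}\setminus\bigcup_j(\gamma_j+\mathbb N_0).
\]

\begin{lemma}\label{recursion}
For $u\in\calH$ and $w\in\ker B(L)$, the distribution $J_s(h)u$ and the vector $j_s(h)w$ extend holomorphically to $\Omega$,
with poles of order at most $n$ at the excluded points. For $\Re s>-\epsilon_0$,
\begin{align}
J_s(h)u&=-\sum_{1\le|\alpha|\le m}D_y^\alpha J_{s-|\alpha|}(g_\alpha)u+J_{s-1}(h')u+J_s(g)Lu,\label{rec}\\
j_s(h)w&=-\sum_{1\le|\alpha|\le m}\he^\alpha j_{s-|\alpha|}(g_\alpha)w,\label{recB}
\end{align}
with the same $g_\alpha$ in both lines. The smooth sections $g_\alpha$ and $h'$ depend linearly and continuously on $h$,
and meromorphically on $s$, with poles no worse than those of $g$.
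\end{lemma}

\begin{proof}
First let $-\epsilon_0<\Re s<0$. Insert \eqref{L} into $J_s(g)Lu$, commute $g$ past $D_y^\alpha$, and integrate by parts
in $x$ and $z$. This is justified by the density of $C_c^\infty(M^\circ)$ in $H^m_e$. We obtain
\[
J_s(g)Lu=\sum_{|\alpha|\le m}D_y^\alpha J_{s-|\alpha|}(g_\alpha)u,\qquad
g_\alpha|_{x=0}=L_\alpha(0,y;s-|\alpha|)^t\,g|_{x=0}.
\]
Each commutator term contains more factors of $x$ than remaining derivatives $D_y$, so it does not contribute to
$g_\alpha|_{x=0}$. Consequently the same integration by parts gives
\[
0=j_s(g)B(L)w=\sum_{|\alpha|\le m}\he^\alpha j_{s-|\alpha|}(g_\alpha)w .
\]
By the choice of $g$ we have $g_0=h$ at $x=0$, so $h=g_0+xh'$ with $h'$ smooth. Since $J_s(xh')=J_{s-1}(h')$, this proves
\eqref{rec} and \eqref{recB} in the strip.

The term $J_s(g)Lu=J_{s-\delta}(g)(x^{-\delta}Lu)$ converges in $L^2(B)$ for $\Re s<\delta$. In all other terms on
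the right, the subscript has been lowered by at least one. Using a partition of unity on $B$, we can thus continue both
functions to the right one unit at a time. At each step $J_s(h)$ is bounded from $\calH$ to some fixed Sobolev space on $B$,
and is continuous in $h$. The order of a pole increases only at the points $\gamma_j$, and there by at most the rank of
$\calE_j$. So it never exceeds $n$.
\end{proof}

\subsection{The trace map as an integral operator}
Write $\Lambda^{-\gamma}=\mathrm{diag}(\Lambda^{-\gamma_j})$, which is an isomorphism from $\calT$ to $L^2(B;\calE)$.

\begin{prop}\label{key}
There is a bounded operator $T:H^m_e\to L^2(B;\calE)$, with a Bessel symbol $\tau$ which is smooth on $S^*B$, such that
$\Lambda^{-\gamma}\Tr_L-T$ is compact from $\calH$ to $L^2(B;\calE)$, and $\tau=\Tr_{B(L)}$ on $\ker B(L)$.
In particular, $\Tr_L:\calH\to\calT$ is bounded.
\end{prop}

\begin{proof}
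Let $d(s)=\mathrm{dist}(\Re s,\mathbb Z)$. We claim that if $s\in\Omega$, $\Re s>-m$ and $d(s)\ne0$, then
\[
\Lambda^{-s}J_s(h)=T_s(h)+Z_s(h)\quad\text{on }\calH,
\]
with the following properties.
\begin{enumerate}
\item[(a)] $T_s(h):H^m_e\to L^2(B;V)$ has a Bessel symbol $\tau_s(h)$ which equals $j_s(h)$ on $\ker B(L)$.
\item[(b)] $Z_s(h):\calH\to L^2(B;V)$ is compact.
\item[(c)] $T_s(h)$, $Z_s(h)$ and $\tau_s(h)$ are linear in $h$ and holomorphic in $s$. For $s$ in a compact subset of
$\Omega$, their norms are at most $d(s)^{-1/2}$ times a $C^\infty$ seminorm of $h$. For $\tau_s(h)$ this holds in
each $C^k$ norm on $S^*B$.
\end{enumerate}

If $-m<\Re s<0$, take $Z_s=0$ and $\tau_s=j_s$, and use Lemma~\ref{bound} and Proposition~\ref{examples}.
For $\Re s>0$ we use induction on the integer part of $\Re s$. By a partition of unity, assume that $h$ is supported in
a chart. Let $\psi(y)$ be supported in that chart and equal to $1$ near the support of $h$. The operator
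\[
A_\alpha(s)=\Lambda^{-s}\psi D_y^\alpha\Lambda^{s-|\alpha|}
\]
is classical of order zero, with symbol $\psi\he^\alpha$. In accordance with \eqref{rec}, define
\begin{align*}
T_s(h)&=-\sum_{\alpha\ne0}A_\alpha(s)T_{s-|\alpha|}(g_\alpha),\qquad
\tau_s(h)=-\sum_{\alpha\ne0}\psi\he^\alpha\tau_{s-|\alpha|}(g_\alpha),\\
Z_s(h)&=-\sum_{\alpha\ne0}A_\alpha(s)Z_{s-|\alpha|}(g_\alpha)
+\Lambda^{-1}\bigl(\Lambda^{1-s}J_{s-1}(h')\bigr)+\Lambda^{-s}\bigl(J_s(g)L\bigr).
\end{align*}
Then (a) follows from \eqref{recB}. The two operators in parentheses are bounded from $\calH$ to $L^2(B;V)$, while
$\Lambda^{-1}$ and $\Lambda^{-s}$ are compact. This gives (b). The families $A_\alpha(s)$, and the initial family
$\Lambda^{-s}J_s(h)$, are locally bounded in norm and weakly holomorphic on smooth sections, hence holomorphic in norm.
So (c) is inherited at each step, and the claim follows.

Now define $h_j(s)$, a polynomial in $s$ with values in sections of $\mathrm{Hom}(E,\calE_j)$, by
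\[
\int_{F_y}h_j(s)\,v\,dz=-\chi(x)\,\pi_j\Bigl(t^{\gamma_j}\sum_{p<n}\frac{(s-\gamma_j)^p(\log t)^p}{p!}\,v\Bigr).
\]
The poles in \eqref{cj} have order at most $n$, so $t^s$ may be replaced there by this Taylor polynomial. Therefore
$\pi_j\mathfrak n_j^pc_j(u)$ is the residue of $(s-\gamma_j)^pJ_s(h_j(s))u$ at $\gamma_j$. Expanding $\Lambda^{\gamma_j-s}$
in powers of $s-\gamma_j$, we see that \eqref{traces} reads
\begin{equation}\label{contour}
\begin{split}
(\Tr_Lu)_j&=\frac1{2\pi i}\oint\Lambda^{\gamma_j-s}J_s(h_j(s))u\,ds,\\
(\Tr_{B(L)}w)_j&=\frac1{2\pi i}\oint j_s(h_j(s))w\,ds,
\end{split}
\end{equation}
where the contour is a small circle centred at $\gamma_j$. Such a circle meets the lines $\Re s\in\mathbb Z$ transversally
or not at all, so $d(s)^{-1/2}$ is integrable on it. By (c), the integrals
\[
T_j=\frac1{2\pi i}\oint T_s(h_j(s))\,ds,\qquad\tau_j=\frac1{2\pi i}\oint\tau_s(h_j(s))\,ds
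\]
converge in norm, and so does the integral of the compact operators $Z_s(h_j(s))$. Since Bessel symbols pass to norm limits,
$T=(T_j)$ and $\tau=(\tau_j)$ have the required properties.
\end{proof}

\begin{remark}\label{quant}
Replace $\Lambda^{\gamma_j-s}$ in \eqref{contour} by another holomorphic family of classical operators with the same
principal symbol, for instance one patched together from charts. The difference has lower order, so by (c) the trace
changes by a compact operator from $\calH$ to $\calT$.
\end{remark}

\subsection{The Calder\'on bundle and the Poisson operators}

\begin{lemma}\label{calderon}
The symbol $(B(L),\tau):\calK^m\to\calK^0\oplus\calE_y$ has a left inverse $\ell$ which is a symbol. The spaces
$\calC_{y,\he}$ form a smooth bundle.
\end{lemma}

\begin{proof}
Let $0\ne w\in\ker B(L)$. By Assumption~\ref{A2}, $w\notin t^\delta\calK^0$, so its expansion has a nonzero term with
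$\Re\gamma\le\delta$. A term with the least value of $\Re\gamma$ is annihilated by $I_y(t\del_t)$, because
$B(L)-I_y(t\del_t)$ raises exponents by at least one. So this term lies in some $\calE_{j,y}$ and is fixed by $\pi_j$.
Hence $\tau w=\Tr_{B(L)}w\ne0$.

Thus $\tau$ is injective on $\ker B(L)$, which is therefore finite dimensional. The surjection $B(L)$ is bounded below
on the orthogonal complement of its nullspace. So $a=(B(L),\tau)$ is bounded below, and we take $\ell=(a^*a)^{-1}a^*$.
In a chart, $\calC$ is the range of the smooth family $\tau(1-B(L)^+B(L))$. Its rank equals that of the smooth family of
projections $1-B(L)^+B(L)$, and so is locally constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ingredients}]
Only the existence of a Poisson operator remains to be shown. Apply Proposition~\ref{patch} with $A=(L,T)$, $C=1$ and
$r=\ell$. This gives $\|R_1L+R_2T-\omega\|_\ess\le\epsilon$ on $H^m_e$. On $\calN$ the operator $L$ vanishes, and $1-\omega$
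is compact from $\calN$ to $H^m_e$ by (F1). So $P_1R_2T:\calN\to\calN$ differs from the identity by an operator of essential
norm at most $\epsilon\|P_1\|$, where $\|P_1\|$ is the norm on $H^m_e$. For small $\epsilon$ it has an inverse $Y$ modulo compact
operators. By Proposition~\ref{key}, $P_L=YP_1R_2\Lambda^{-\gamma}$ is a Poisson operator.
\end{proof}

\section{Fredholm theory of the boundary problem}\label{fredholm}

We now prove Theorem~\ref{main}. Let $P_L$ be any Poisson operator, and put $\Lambda^d=\mathrm{diag}(\Lambda^{d_k})$. Replace
\[
\Tr_L,\ P_L,\ Q,\ K\qquad\text{by}\qquad
\Lambda^{-\gamma}\Tr_L,\quad P_L\Lambda^\gamma,\quad\Lambda^{-d}Q\Lambda^\gamma,\quad\Lambda^{-\gamma}K\Lambda^d .
\]
This does not change the symbols on $S^*B$. All the spaces over $B$ are now $L^2$ spaces, and $Q$ and $K$ have order
zero. Moreover $\Tr_L\equiv T$ on $\calH$, and $P_LT\equiv1$ on $\calN$.

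\subsection{Right-elliptic boundary conditions}
Since $LP_L=0$,
\[
(L,Q\Tr_L)\,\calG(f,\phi)=(f,\phi)+\bigl(-P_2f,\ (Q\Tr_LP_LK-1)(\phi-Q\Tr_LGf)\bigr).
\]
The operator $P_2$ has finite rank, and $QK\equiv1$. So it suffices to prove that $TP_LK\equiv K$.

The symbol $\sigma(K)$ takes values in $\calC$. This means that $c=(0,\sigma(K))$ takes values in the range of
$a=(B(L),\tau)$, so that $c=a(\ell c)$. Apply Proposition~\ref{patch} to $A=(L,T)$ and $C=(0,K)$, noting that $\omega C=C$.
For every $\epsilon>0$ we obtain $R:L^2(B;W)\to H^m_e$ with
\[
\|LR\|_\ess\le\epsilon,\qquad\|TR-K\|_\ess\le\epsilon .
\]
Since $R=GLR+P_1R$,
\[
(TP_L-1)K=(TP_L-1)(K-TR+TG\,LR)+T(P_LT-1)P_1R .
\]
The last term is compact. The first has essential norm at most a constant times $\epsilon$, and the constant depends only
on $T$, $P_L$ and $G$. The left side does not depend on $\epsilon$, so it is compact. This proves part (1). \qed

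\subsection{Left-elliptic boundary conditions}
For $u\in\calH$ we have $u-GLu=P_1u$, and hence
\[
\calG\,(L,Q\Tr_L)u=u+(P_LKQ\Tr_L-1)P_1u .
\]
Since $P_LT\equiv1$ on $\calN$, it suffices to prove that $C=(KQ-1)T$ is compact on $\calN$.

This operator has the Bessel symbol $c=(\sigma(K)\sigma(Q)-1)\tau$. It vanishes on $\ker B(L)$, because $\sigma(K)\sigma(Q)$
is the identity on $\calC$. Thus $c=(cB(L)^+)B(L)$. Again $\omega C=C$, so for every $\epsilon>0$ Proposition~\ref{patch} gives
an operator $R$ with $\|RL-C\|_\ess\le\epsilon$. But $RL$ vanishes on $\calN$. Hence the restriction of $C$ to $\calN$ has
essential norm at most $\epsilon$ for every $\epsilon$, and is compact. This proves part (2). \qed

\medskip
When $Q$ is elliptic, the same operator $K$ serves in both parts.

\begin{cor}
If $Q$ is elliptic, then $(L,Q\Tr_L)$ is Fredholm, and $\calG$ is a two-sided parametrix for it.
\end{cor}

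\begin{thebibliography}{99}

\bibitem{AV} M.~S.~Agranovich and M.~I.~Vishik, \emph{Elliptic problems with a parameter and parabolic problems of
general type}, Russian Math. Surveys \textbf{19} (1964), no.~3, 53--157.

\bibitem{KSS} D.~Kapanadze, B.-W.~Schulze and J.~Seiler, \emph{Operators with singular trace conditions on a manifold
with edges}, Integral Equations Operator Theory \textbf{61} (2008), 241--279.

\bibitem{KN} J.~J.~Kohn and L.~Nirenberg, \emph{An algebra of pseudo-differential operators}, Comm. Pure Appl. Math.
\textbf{18} (1965), 269--305.

\bibitem{Ko} V.~A.~Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular
points}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 209--292.

\bibitem{KM} T.~Krainer and G.~A.~Mendoza, \emph{The kernel bundle of a holomorphic Fredholm family}, Comm. Partial
Differential Equations \textbf{38} (2013), 2107--2125; arXiv:1301.5811.

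\bibitem{KM2} T.~Krainer and G.~A.~Mendoza, \emph{Boundary value problems for first order elliptic wedge operators},
Amer. J. Math. \textbf{138} (2016), 585--656; arXiv:1307.2398.

\bibitem{M} R.~Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations
\textbf{16} (1991), 1615--1664.

\bibitem{MV} R.~Mazzeo and B.~Vertman, \emph{Elliptic theory of differential edge operators, II: boundary value
problems}, Indiana Univ. Math. J. \textbf{63} (2014), 1911--1955; arXiv:1307.2266.

\bibitem{Me} R.~B.~Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, Wellesley, 1993.

\bibitem{NSS} V.~E.~Nazaikinskii, A.~Yu.~Savin and B.~Yu.~Sternin, \emph{Pseudodifferential operators on stratified
manifolds}, arXiv:math/0512025.

\bibitem{NP} S.~A.~Nazarov and B.~A.~Plamenevskii, \emph{Elliptic problems with radiation conditions on edges of the
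boundary}, Russian Acad. Sci. Sb. Math. \textbf{77} (1994), 149--176.

\bibitem{Sch} B.-W.~Schulze, \emph{Pseudo-differential operators on manifolds with singularities}, North-Holland,
Amsterdam, 1991.

\bibitem{Se} R.~T.~Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10},
Amer. Math. Soc., 1967, 288--307.

\bibitem{Si} I.~B.~Simonenko, \emph{A new general method of investigating linear operator equations of singular integral
equation type. I}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{29} (1965), 567--586.

\bibitem{U} M.~Usula, \emph{Boundary value problems for $0$-elliptic operators}, Ars Inveniendi Analytica (2026),
Paper No.~4, 153 pp.; arXiv:2412.06084.

\end{thebibliography}

\end{document}
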